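# The Morita groupoid of deformation quantizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bursztyn, Dolgushev and Waldmann determined when two star products on a smooth manifold are Morita equivalent. We determine all the Morita equivalences and their composition. This computes the Picard group of every star-product algebra from its formal Poisson structure. More generally, we describe the groupoid of all DQ-algebroids, on smooth or complex manifolds, in terms of formal Dirac structures on gerbes. No regularity or nondegeneracy is assumed.

## 1. Results

Put $R=\mathbb C[[\hbar]]$ and $\mathbb Z(1)=2\pi\mathrm i\,\mathbb Z$. Manifolds are Hausdorff and second countable. Let $\mathcal C,\mathfrak X,\Omega^p$ be the sheaves of power series in $\hbar$ whose coefficients are smooth complex functions, vector fields and $p$-forms.

A *formal diffeomorphism* $M\to M'$ is a composite $\Phi=e^{\mathcal L_X}\varphi_*$, with $\varphi$ a diffeomorphism and $X\in\hbar\mathfrak X(M')$. We use the invertible operator
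$$S_X=\int_0^1e^{t\mathcal L_X}\,dt,\qquad S_X\mathcal L_X=e^{\mathcal L_X}-1 .$$

A 2-form $B$ acts on $\mathfrak X\oplus\Omega^1$ by $e^B(X,\theta)=(X,\theta+\iota_XB)$. It acts on bivectors $\pi=O(\hbar)$ through their graphs $\{(\pi^\sharp\theta,\theta)\}$, and we write $e^B\pi$ for the result.

For a formal Poisson structure $\pi=O(\hbar)$, let $A_\pi$ be its Kontsevich quantization, as defined in [BDW, §2]. Every star product is equivalent to some $A_\pi$. Bimodules are $R$-central.

### 1.1. What was known

- Building on [B, JSW], Theorem 3.11 of [BDW] shows that a line bundle with curvature $F$ induces a Morita equivalence between $A_\pi$ and $A_{e^F\pi}$. Hence Morita classes are the orbits of formal diffeomorphisms and of closed 2-forms with periods in $\mathbb Z(1)$.
- Bursztyn, Ortiz and Waldmann [BOW, Theorem 1.1] proved that $\pi$ and $\pi'$ are Morita equivalent as formal Poisson structures exactly when $\pi'=e^B\Phi\pi$ for some $\Phi$ and some closed $B$. Their comparison with quantization requires $B$ to be integral.
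- Bursztyn and Waldmann [BW2] studied the kernel and image of $\operatorname{Pic}(A_\pi)\to\operatorname{Pic}(C^\infty(M))$. The kernel is the group of outer self-equivalences. Under extra hypotheses they described it, as a set, by Poisson cohomology.
- Ševera [S] quantized twisted Poisson structures to stacks. Bressler, Gorokhovsky, Nest and Tsygan [BGNT] described the deformation 2-groupoid of a fixed smooth or holomorphic gerbe, and Yekutieli [Y1] classified twisted deformations of algebraic varieties. In these classifications equivalences are the identity modulo $\hbar$, so those coming from nontrivial line bundles are not included.
- Symplectic DQ-algebroids are classified in [P, BR].

### 1.2. Star products

A *gauge equivalence* $(M,\pi)\to(M',\pi')$ is a pair $\gamma=(\Phi,[L,\nabla])$ with
$$\pi'=e^{F_\nabla}\Phi\pi .$$
Here $\Phi$ is a formal diffeomorphism, and $[L,\nabla]$ is an isomorphism class of locally free rank-one $\mathcal C$-modules with connection on $M'$. Composition is
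$$(\Phi',[L'])(\Phi,[L])=(\Phi'\Phi,[L'\otimes\Phi'L]).$$

Let $\Gamma_\pi$ be the group of gauge self-equivalences of $\pi$. Let $I_\pi$ be the set of *inner* ones:
$$\big(e^{\mathcal L_X},[\mathcal C,\ d-S_X\theta]\big),\qquad \theta\in\Omega^1(M),\quad X=\pi^\sharp\theta .$$

**Theorem A.** *To each gauge equivalence $\gamma:\pi\to\pi'$ one can assign an isomorphism class $Q(\gamma)$ of invertible $(A_{\pi'},A_\pi)$-bimodules so that:*

1. *$Q(\gamma'\gamma)=Q(\gamma')\otimes Q(\gamma)$.*
2. *Every invertible bimodule arises in this way.*
3. *$Q(\gamma_1)=Q(\gamma_2)$ if and only if $\gamma_2^{-1}\gamma_1\in I_\pi$.*
4. *Modulo $\hbar$, $Q(\gamma)$ is $\Gamma(L/\hbar L)$, with $C^\infty(M)$ acting through $\varphi_*$.*

*In particular, for every formal Poisson structure there is a group isomorphism*
$$\operatorname{Pic}(A_\pi)\cong\Gamma_\pi/I_\pi .$$

Theorem A contains [BDW, Theorem 3.11], which its proof does not use. The group law is further information: §8.3 shows that $\operatorname{Pic}(A_\pi)$ need not be a split extension of the image by the kernel studied in [BW2].

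### 1.3. DQ-algebroids

We treat two cases together.

- In the *complex case*, $M$ is a complex manifold and $\mathcal O\subset\mathcal C$ consists of the holomorphic series. The maps $\varphi$ are biholomorphic, but the fields $X$ remain smooth.
- In the *smooth case*, put $\mathcal O=\mathcal C$, $T^{1,0}=T_{\mathbb C}M$, $T^{0,1}=0$ and $\bar\partial=0$. Read "holomorphic" as "smooth".

A *DQ-algebroid* is an $R$-linear algebroid stack whose endomorphism sheaves are locally isomorphic to star-product algebras $(\mathcal O,\star)$ [K2, KS]. Let $\mathbf{DQ}$ be the groupoid of pairs $(M,\mathcal A)$ with $\mathcal A$ a DQ-algebroid on $M$. An arrow is a map $\varphi$ together with an isomorphism class of $R$-linear equivalences $\varphi_*\mathcal A\to\mathcal A'$. Multiplying the gluing 2-cocycle of $\mathcal A$ by a constant cocycle defines the twist $z\cdot\mathcal A$, for $z\in H^2(M,R^\times)$.

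A *formal Dirac structure* is a locally free direct summand $\Lambda\subset\mathfrak X\oplus\Omega^1$ with three properties. It reduces to $\Lambda^0=T^{0,1}\oplus T^{*1,0}$ modulo $\hbar$. It is isotropic for the pairing $\iota_X\eta+\iota_Y\theta$. It is closed under the bracket
$$[\![(X,\theta),(Y,\eta)]\!]=([X,Y],\mathcal L_X\eta-\iota_Yd\theta).$$
In the smooth case these are the graphs of formal Poisson structures. In the complex case they are formal generalized complex deformations of $M$.

A *Dirac gerbe* consists of Čech data $c_{ijk}\in\mathcal C^\times$, $\alpha_{ij}\in\Omega^1$ and formal Dirac structures $\Lambda_i$, with
$$c_{ijk}c_{ikl}=c_{jkl}c_{ijl},\qquad \alpha_{ij}+\alpha_{jk}-\alpha_{ik}=d\log c_{ijk},\qquad \Lambda_i=e^{d\alpha_{ij}}\Lambda_j. \tag{1}$$
A *morphism* to $(c',\alpha',\Lambda')$ is a triple $(\Phi,a_i,u_{ij})$, with $a_i\in\Omega^1$ and $u_{ij}\in\mathcal C^\times$, such that
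$$\begin{gathered}u_{ij}u_{jk}c'_{ijk}=\Phi(c_{ijk})u_{ik},\qquad a_i-a_j=d\log u_{ij}+\alpha'_{ij}-\Phi\alpha_{ij},\\ \Lambda'_i=e^{da_i}\Phi\Lambda_i.\end{gathered} \tag{2}$$
Morphisms are taken up to refinement and up to the changes $(a_i,u_{ij})\mapsto(a_i+d\log v_i,\ v_iu_{ij}v_j^{-1})$. Composition is $(\Phi'\Phi,\ a'+\Phi'a,\ u'\Phi'(u))$. This defines a groupoid $\mathbf D$.

An automorphism is *inner* if it has the form
$$\big(e^{\mathcal L_X},\ -S_X\theta_i,\ \exp(S_X\iota_X\alpha_{ij})\big), \tag{3}$$
where $X\in\hbar\mathfrak X(M)$, $(X,\theta_i)\in\Lambda_i$ and $\theta_i-\theta_j=\iota_Xd\alpha_{ij}$.

**Theorem B.** *In both cases there is a full and essentially surjective functor $Q:\mathbf D\to\mathbf{DQ}$ that preserves $M$ and $\varphi$. It sends an automorphism to the identity exactly when that automorphism is inner. Thus*
$$\mathbf D/\mathrm{Inner}\simeq\mathbf{DQ}.$$
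*Moreover, $Q(zc,\alpha,\Lambda)\simeq z\cdot Q(c,\alpha,\Lambda)$.*

*In the smooth case, $Q(1,0,\pi)$ is the algebroid of $A_\pi$. The reductions modulo $\hbar$ of $Q(c,\alpha,\Lambda)$ and $Q(\Phi,a,u)$ are given by $c$ and $(\varphi,u)$ modulo $\hbar$.*

To my knowledge, both theorems are new for general Poisson structures. Section 8 deduces the Morita classification for arbitrary smooth gerbes and removes the integrality condition from the comparison in [BOW].

**Sources of ideas.** The use of presheaves of crossed groupoids follows [Y1], after Deligne and Getzler. The globalization in §3 is Kontsevich's [K2]. Compatibility of formality with constants is also exploited in [S, BDW]. The quotient $\Gamma_\pi/I_\pi$ is modelled on the non-formal Poisson theory of Bursztyn and Fernandes [BF]. The relation between gerbes and Dirac structures is taken from [S, G2].

The two main steps here are to enlarge the Deligne 2-groupoid so that it contains all units (§4), and to replace it by a model built from fine sheaves (§5).

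## 2. Crossed groupoids and descent

A *crossed groupoid* is a groupoid together with groups $N_x$, homomorphisms $\delta:N_x\to\operatorname{Aut}(x)$, and functorial isomorphisms $N_x\to N_y$, $n\mapsto{}^gn$, for arrows $g:x\to y$. The axioms are
$$\delta({}^gn)=g\,\delta(n)\,g^{-1},\qquad {}^{\delta(n)}n'=nn'n^{-1}.$$
This is a strict 2-groupoid with 2-arrows $n:g\Rightarrow\delta(n)g$. A map of crossed groupoids is an equivalence if and only if it is bijective on isomorphism classes and on every $\ker\delta$ and $\operatorname{coker}\delta$.

We consider presheaves $F$ of crossed groupoids on $d$-dimensional manifolds and open embeddings. A *disc* is a coordinate ball, or a coordinate polydisc in the complex case. A *local equivalence* is a map of presheaves that is an equivalence on every disc.

We use two standard facts about the associated 2-stack $F^+$ [Br; Lu, §§6.5.2, 7.2.3]. First, a local equivalence induces an equivalence of associated 2-stacks. Second, since $M$ is paracompact, $F^+(M)$ is described by the following Čech data on good covers, up to refinement.

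- An object is $(x_i,\ g_{ij}:x_j\to x_i,\ c_{ijk}\in N_{x_i})$, with
$$g_{ij}g_{jk}=\delta(c_{ijk})g_{ik},\qquad c_{ijk}c_{ikl}={}^{g_{ij}}c_{jkl}\,c_{ijl}.\tag{4}$$
- A 1-arrow is $(h_i:x_i\to x_i',\ b_{ij}\in N_{x_i'})$, with
$$h_ig_{ij}=\delta(b_{ij})g'_{ij}h_j,\qquad b_{ij}\,{}^{g'_{ij}}b_{jk}\,c'_{ijk}={}^{h_i}c_{ijk}\,b_{ik}.\tag{5}$$
Given the source, any pair $(h,b)$ determines a target. Composition is $(h'h,\ {}^{h'}b\,b')$.
- A 2-arrow $(h,b)\Rightarrow(\tilde h,\tilde b)$ is $(n_i\in N_{x'_i})$, with
$$\tilde h_i=\delta(n_i)h_i,\qquad \tilde b_{ij}=n_ib_{ij}({}^{g'_{ij}}n_j)^{-1}.\tag{6}$$

Let $\mathbf hF$ be the groupoid of pairs $(M,x)$ with $x\in F^+(M)$. An arrow is a map $\varphi$ together with a 2-isomorphism class of 1-arrows $\varphi_*x\to x'$. A local equivalence $F\to F'$ induces an equivalence $\mathbf hF\to\mathbf hF'$.

## 3. Natural formality preserving constants

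Let $\mathfrak t$ and $\mathfrak d$ be the presheaves of differential graded Lie algebras (DGLAs) of holomorphic polyvector fields and of normalized holomorphic polydifferential operators. They are defined over $\mathbb C$, with functions in degree $-1$.

Kontsevich's $L_\infty$ morphism $K$ on affine space is given by universal $GL_d$-equivariant differential formulas, and $K_1$ is the Hochschild–Kostant–Rosenberg (HKR) map. For $n\ge2$, $K_n$ vanishes if all its arguments are vector fields, if one is a linear vector field, or if one is a constant function. See [K1] and [BDW, §2.2].

**Proposition 1.** *There are maps of presheaves of DGLAs*
$$\mathfrak t\to\mathfrak t^f\leftarrow\mathfrak e\to\mathfrak d^f\leftarrow\mathfrak d\tag{7}$$
*with the following properties.*

1. *Each term has no cohomology below degree $-1$. Each has a natural central cocycle $\mathbf 1$ of degree $-1$, preserved by the maps and equal to the constant function at both ends.*
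2. *The maps are quasi-isomorphisms on discs, and on all manifolds in the smooth case. They induce the identity on $H^{-1}(\mathfrak t)=H^{-1}(\mathfrak d)$.*
3. *In the smooth case, the induced bijection on gauge classes of formal Maurer–Cartan elements is $\pi\mapsto A_\pi$.*

*Proof.* **Fibrewise construction.** Let $M^{\rm aff}\to M$ be the bundle of infinite jets of holomorphic maps $e:T_xM\to M$ with $e(0)=x$ and $d_0e=\mathrm{id}$. In a chart,
$$e(y)=x+y+\sum_{|I|\ge2}e_Iy^I .$$
Let $\Omega_{\rm aff}$ be the sheaf on $M$ of holomorphic forms on $M^{\rm aff}$ that are locally polynomial in finitely many $e_I$ and $de_I$. Define $\mathfrak t^f$ and $\mathfrak d^f$ as the polyvector fields and normalized polydifferential operators in $y$, with coefficients in $\Omega_{\rm aff}[[y]]$. Pullback by $e$ gives maps $\tau:\mathfrak t\to\mathfrak t^f$ and $\tau:\mathfrak d\to\mathfrak d^f$.

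There is a unique connection $D=d+\mu$, with $\mu$ valued in vector fields in $y$, that kills $\tau(f)$ for every function $f$. It is given by
$$\mu=-(\partial e/\partial y)^{-1}de\cdot\partial_y.$$
In the variable $z=e(y)-x$ it is $d-dx\cdot\partial_z$, so $D^2=0$ and $D\tau=0$. Add $D$ to the differentials of $\mathfrak t^f$ and $\mathfrak d^f$.

Twisting $K$ by $\mu$ gives an $L_\infty$ morphism from $\mathfrak t^f$ to $\mathfrak d^f$:
$$K^\mu_n=\sum_{m\ge0}\frac1{m!}K_{m+n}(\mu,\dots,\mu,-).$$
The sum is finite on given arguments, since each $\mu$ lowers the Hochschild degree. A change of chart acts linearly on $y$ and adds to $\mu$ a 1-form valued in linear vector fields. Hence $K^\mu$ is independent of charts and is natural for open embeddings. Also $K_1^\mu$ is the identity on functions, and
$$K^\mu_n(\mathbf 1,\dots)=0\qquad(n\ge2).\tag{8}$$

**Quasi-isomorphisms.** The filtration by form degree is finite in each total degree. On its graded pieces $K_1^\mu$ is the fibrewise HKR map, so $K_1^\mu$ is a quasi-isomorphism.

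A holomorphic torsion-free connection gives a section $s$ of $M^{\rm aff}$, namely its exponential map. Such connections exist on discs and on all smooth manifolds. Pullback by $s$ turns our construction into the Fedosov resolutions and twisted formality morphism of [D] and [BDW, §2]. In particular, $s^*\tau$ is a quasi-isomorphism. On a disc with its flat connection, this is the formal Poincaré lemma for $d-dx\cdot\partial_z$, which also holds holomorphically.

Write $e=s_x\circ w$, where $w(y)=y+\sum v_Iy^I$. This identifies $M^{\rm aff}$ with a product of vector bundles. In the variable $w$, the connection $D$ is $d$ plus a term pulled back from $M$. Therefore the anticommutator of the total differential with contraction by $\sum v_I\partial/\partial v_I$ is the polynomial degree in $(v,dv)$. So $s^*$ is a quasi-isomorphism, and hence so is $\tau$.

**Rectification.** Put $\mathfrak g=\mathfrak t^f(U)$ and $\bar{\mathfrak g}=\mathfrak g/\mathbb C\mathbf 1$. Let $\mathcal B\mathfrak g$ be the bar–cobar resolution, which is the free Lie algebra on $S^{\ge1}(\mathfrak g[1])[-1]$. Its counit $\mathcal B\mathfrak g\to\mathfrak g$ is a quasi-isomorphism [H]. The morphism $K^\mu$ gives a DGLA map $\mathcal B\mathfrak g\to\mathfrak d^f(U)$.

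Let $J$ be the ideal generated by all brackets $[\mathbf 1,-]$ and by the generators $\mathbf 1\cdot w$, for $w\in S^{\ge1}(\mathfrak g[1])$. Since $\mathbf 1$ is closed and central in $\mathfrak g$, each term of $d(\mathbf 1\cdot w)$ contains a generator of this kind or is $\pm[\mathbf 1,w]$. So $dJ\subset J$. Both maps out of $\mathcal B\mathfrak g$ kill $J$, by centrality and (8).

Put $\mathfrak e(U)=\mathcal B\mathfrak g/J$. Its presentation gives an exact sequence
$$0\to\mathbb C\mathbf 1\to\mathfrak e(U)\to\mathcal B\bar{\mathfrak g}\to0.$$
By the five lemma, $\mathfrak e(U)\to\mathfrak g$ is a quasi-isomorphism. The canonical $L_\infty$ morphism from $\mathfrak g$ to $\mathfrak e(U)$ composes with the two maps out of $\mathfrak e(U)$ to give $\mathrm{id}$ and $K^\mu$. This proves (1) and (2). Applying $s^*$ identifies the correspondence on Maurer–Cartan classes with that of [BDW, §2.3], which proves (3). ∎

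## 4. The Deligne 2-groupoid with all units

Let $\mathfrak g$ be a DGLA with $H^{<-1}(\mathfrak g)=0$ and a central cocycle $\mathbf 1$ of degree $-1$. Define
$$\tilde{\mathfrak g}^{\,j}=\begin{cases}\mathfrak g^j[[\hbar]]&j<-1,\\ Z^{-1}(\mathfrak g)+\hbar\mathfrak g^{-1}[[\hbar]]&j=-1,\\ \hbar\mathfrak g^j[[\hbar]]&j\ge0.\end{cases}$$
The terms of order zero in degree $-1$ will account for line bundles.

For a Maurer–Cartan element $\omega\in\tilde{\mathfrak g}^1$, put $d_\omega=d+[\omega,-]$ and
$$\mathfrak n_\omega=\tilde{\mathfrak g}^{-1}/d_\omega\tilde{\mathfrak g}^{-2},\qquad \delta a=-d_\omega a,\qquad [a,b]_\omega=[\delta a,b].$$
The bracket is skew because $[a,b]_\omega+[b,a]_\omega=-d_\omega[a,b]$. It satisfies the Jacobi identity because $\delta[a,b]_\omega=[\delta a,\delta b]$. It raises the order in $\hbar$.

The space $\mathfrak n_\omega$ is complete and separated. Indeed, suppose $z\in\tilde{\mathfrak g}^{-2}$ has leading term $\hbar^mz_m$ and $d_\omega z=O(\hbar^n)$ with $m<n$. Then $dz_m=0$, so $z_m=dy$, and we may replace $z$ by $z-\hbar^md_\omega y$. Thus a boundary of order $n$ has a primitive of order $n$. It follows that $d_\omega\tilde{\mathfrak g}^{-2}$ is closed.

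The Baker–Campbell–Hausdorff (BCH) series therefore defines a group $\exp\mathfrak n_\omega$. We obtain a crossed groupoid $\operatorname{Del}(\mathfrak g)$. Its objects are the Maurer–Cartan elements, its arrows are the gauge transformations in $\exp\tilde{\mathfrak g}^0$, and
$$N_\omega=\exp(\mathfrak n_\omega)/\mathbb Z(1)\mathbf 1 .$$
An arrow $e^x$ acts on these groups by $e^{\operatorname{ad}x}$.

**Lemma 2.** *A quasi-isomorphism preserving $\mathbf 1$ induces an equivalence on $\operatorname{Del}$.*

*Proof.* Bijectivity on isomorphism classes is the Goldman–Millson theorem over $\mathbb C[[\hbar]]$ [Y2]. By definition,
$$\ker\delta=H^{-1}(\tilde{\mathfrak g},d_\omega)/\mathbb Z(1)\mathbf 1 .$$

The stabilizer of $\omega$ is $\exp\mathfrak z$, where $\mathfrak z=Z^0(\tilde{\mathfrak g},d_\omega)$. The map $(a,x)\mapsto\delta a+x$ is a homomorphism $\mathfrak n_\omega\rtimes\mathfrak z\to\mathfrak z$. In the group of the semidirect product, $\exp(\mathfrak n_\omega)e^x=\exp(\mathfrak n_\omega\times\{x\})$. Hence the cosets of $\delta N_\omega$ are the sets $\exp(x+\delta\mathfrak n_\omega)$. This identifies $\operatorname{coker}\delta$ naturally, as a set, with $H^0(\tilde{\mathfrak g},d_\omega)$.

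Finally, $(\tilde{\mathfrak g},d_\omega)$ has a complete filtration whose graded pieces are the truncation $\tau_{\le-1}\mathfrak g$ followed by copies of $\mathfrak g$. So a quasi-isomorphism induces isomorphisms on its cohomology. ∎

With the sign conventions of [BDW], the two ends of (7) give the following.

- For $\mathfrak t$, the objects are holomorphic formal Poisson structures, $\mathfrak n_\pi=(\mathcal O,\{\,,\})$, and $\delta f=\pi^\sharp df$.
- For $\mathfrak d$, the objects are star products, $\mathfrak n_\star=(\mathcal O,[\,,]_\star)$, and $\delta f=[f,-]_\star$.

Let $\operatorname{Star}(U)$ be the crossed groupoid of star products and their equivalences, with $N_\star=(\mathcal O(U),\star)^\times$ and $\delta=\operatorname{Ad}$.

The star exponential $\operatorname{Exp}f$ is the value at $t=1$ of the solution of $\dot u=f\star u$, $u(0)=1$. It commutes with equivalences, takes the BCH product to $\star$, and satisfies $\operatorname{Ad}\operatorname{Exp}f=e^{\operatorname{ad}f}$. See [BW1, Appendix A]; these consequences of the differential equation hold holomorphically as well.

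We have $\operatorname{Exp}f\equiv e^{f_0}$ modulo $\hbar$, and for $m\ge1$,
$$\operatorname{Exp}(f+\hbar^mg)\equiv\operatorname{Exp}f+\hbar^me^{f_0}g\pmod{\hbar^{m+1}}.$$
Hence on a disc $\operatorname{Exp}$ is onto the units, with kernel $\mathbb Z(1)$. So $\operatorname{Del}(\mathfrak d)\to\operatorname{Star}$ is a local equivalence.

## 5. The Dirac model

Let $\mathcal D=\{e^{\mathcal L_X}:X\in\hbar\mathfrak X\}$ and $G=\Omega^1\rtimes\mathcal D$. The Lie algebra of $G$ is $\Omega^1\rtimes\hbar\mathfrak X$, and $\exp(b,X)=(S_Xb,e^{\mathcal L_X})$. An element $(a,\psi)\in G$ acts on $\mathfrak X\oplus\Omega^1$ by $e^{da}\psi$.

Put $V=\hbar\mathfrak X\oplus\Omega^1$ and $W=V\oplus\mathcal C$. The group $G$ acts on $W$: the factor $\mathcal D$ acts naturally, and
$$a\cdot(X,\theta,f)=(X,\ \theta+\iota_Xda,\ f-\iota_Xa).$$
The actions on $V/\hbar V$ and $W/\hbar W$ are trivial. Define
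$$\delta:W\to\operatorname{Lie}G,\qquad\delta(X,\theta,f)=(df-\theta,\ X).$$
Since $\operatorname{Ad}_a(b,X)=(b-\mathcal L_Xa,X)$, Cartan's formula shows that $\delta$ is $G$-equivariant. Hence the bracket $[v,w]=\delta(v)\cdot w$ satisfies the Leibniz identity, and $\delta[v,w]=[\delta v,\delta w]$. Explicitly,
$$[(X,\theta,f),(Y,\eta,g)]=\big([\![(X,\theta),(Y,\eta)]\!],\ Xg-Yf+\iota_Y\theta\big).\tag{9}$$
Its symmetrization is $(0,dp,p)$, where $p=\iota_X\eta+\iota_Y\theta$.

For a formal Dirac structure $\Lambda$, it follows that
$$\mathfrak n_\Lambda=(\Lambda\cap V)\oplus\mathcal C$$
is a complete Lie algebra whose bracket raises the filtration by the submodules $\hbar^mW$. It is a formal version of the prequantization extension of a Dirac structure [WZ]. The group $\exp\delta\mathfrak n_\Lambda$ preserves $\Lambda$, because $\delta(X,\theta,f)$ acts by $[\![(X,\theta),-]\!]$.

Define a crossed groupoid $\operatorname{Dir}(U)$ as follows. Its objects are the formal Dirac structures on $U$. Its arrows $\Lambda\to\Lambda'$ are the $g\in G(U)$ with $g\Lambda=\Lambda'$. Its groups are
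$$N_\Lambda=\exp(\mathfrak n_\Lambda)/\mathbb Z(1),$$
where $\mathbb Z(1)$ lies in the summand $\mathcal C$.

On a contractible $U$, the abelian ideal $\mathcal C$ gives a normal subgroup $\mathcal C^\times\subset N_\Lambda$, and $\delta u=(d\log u,1)$. Since $(X,\theta,0)$ acts on this ideal by $\mathcal L_X$,
$$\exp(X,\theta,f)=e^{S_Xf}\cdot\exp(X,\theta,0).\tag{10}$$

For a holomorphic formal Poisson structure $\pi$, put
$$\Lambda_\pi=T^{0,1}\oplus\{(\pi^\sharp\theta,\theta):\theta\in\Omega^{1,0}\}.$$
By (9), the assignments
$$\pi\mapsto\Lambda_\pi,\qquad\psi\mapsto(0,\psi),\qquad f\mapsto(\pi^\sharp df,df,f)$$
define an injective map $\operatorname{Del}(\mathfrak t)\to\operatorname{Dir}$.

**Proposition 3.** *This map is a local equivalence.*

*Proof.* Work on a disc. Formal Dirac structures are the graphs over $\Lambda^0$ of the series $\varepsilon=O(\hbar)$ of sections of $\wedge^2(T^{1,0}\oplus T^{*0,1})$ that satisfy
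$$\bar\partial\varepsilon+\tfrac12[\varepsilon,\varepsilon]=0;$$
see [LWX] and [G1, §5].

Let $G^m$ consist of the elements $(a,e^{\mathcal L_X})$ with $a,X=O(\hbar^m)$. Write $(a_m,X_m)$ for their coefficients of order $m$; note that $X_0=0$. To leading order, such an element moves $(Y,\eta)\in\Lambda^0$ by
$$\hbar^m\big([X_m,Y],\ \mathcal L_{X_m}\eta+\iota_Yda_m\big).$$
Pairing with $\Lambda^0$ shows that it changes $\varepsilon$ by
$$\hbar^m\big(\bar\partial a_m^{0,1}-\bar\partial X_m^{1,0}\big)+O(\hbar^{m+1}).\tag{11}$$

*Objects.* Suppose $\varepsilon$ is a holomorphic bivector modulo $\hbar^m$, with $m\ge1$. The coefficient of order $m$ in $[\varepsilon,\varepsilon]$ is a trivector field, while every component of $\bar\partial\varepsilon_m$ has positive form degree. So $\bar\partial\varepsilon_m=0$. By the Dolbeault lemma and (11), an element of $G^m$ makes $\varepsilon_m$ a holomorphic bivector. The product of these elements converges, so every object is isomorphic to some $\Lambda_\pi$.

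*Arrows.* We show that every $g:\Lambda_\pi\to\Lambda_{\pi'}$ equals $\delta(n)(0,\psi)$, with $\psi$ holomorphic. Suppose $g\in G^m$, with $m\ge0$. Its source and target are both given by bivectors, so (11) gives $\bar\partial a_m^{0,1}=0$ and $\bar\partial X_m^{1,0}=0$.

Choose $f$ with $\bar\partial f=a_m^{0,1}$. Then $(X_m^{0,1},df-a_m)$ is a section of $\Lambda^0$. Lift it to $(Y,\theta)\in\Lambda_{\pi'}$. The element $v=\hbar^m(Y,\theta,f)$ belongs to $\mathfrak n_{\Lambda_{\pi'}}$; for $m=0$ this uses $X_0=0$. Moreover $\delta v$ has leading term $\hbar^m(a_m,X_m^{0,1})$. Therefore
$$\exp(-\delta v)\;g\;\exp(0,-\hbar^mX_m^{1,0})\in G^{m+1}.$$
This is again an arrow from the graph of a holomorphic Poisson structure to $\Lambda_{\pi'}$. Iterating gives the factorization.

*2-arrows.* Let $(X,\theta,f)\in\mathfrak n_{\Lambda_\pi}$, and suppose $\delta\exp(X,\theta,f)=(0,\psi)$ with $\psi$ holomorphic. Then $X$ has type $(1,0)$, and $\theta=df$ because $S_X$ is invertible. By the definition of $\Lambda_\pi$, the function $f$ is holomorphic and $X=\pi^\sharp df$. So this 2-arrow comes from $\operatorname{Del}(\mathfrak t)$. ∎

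## 6. Proof of Theorem B

We first recall that algebra maps are automatically differential; compare [GR] and [KS, §2.2].

**Lemma 4.** *Every isomorphism of sheaves of $R$-algebras $(\mathcal O,\star)\to(\mathcal O,\star')$ is an equivalence of star products. In the smooth case, let $T:(\mathcal O(M),\star)\to(\mathcal O(U),\star')$ be an $R$-algebra map reducing to the restriction map $r$. Then $T$ is $r$ followed by an equivalence.*

*Proof.* For the second statement, suppose $T=r+\hbar^mT_m+\cdots$. Then $\star|_U$ and $\star'$ agree modulo $\hbar^m$. Their difference at order $m$ is a bidifferential cocycle. Up to sign it is the Hochschild coboundary of $T_m$, so it is symmetric. By HKR it is the coboundary of a differential operator.

Thus $T_m$ differs from a differential operator by a derivation along $r$, which is a vector field on $U$. So $T_m$ is differential. Transport $\star'$ by $(1+\hbar^mT_m)^{-1}$ and continue.

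For the first statement, an automorphism of the sheaf of $\mathbb C$-algebras $\mathcal O/\hbar$ preserves values at points, so it is the identity. Apply the same induction on discs. ∎

By Lemma 4, the data (4)–(6) for $\operatorname{Star}$ are the usual gluing data for DQ-algebroids, their equivalences and natural isomorphisms [KS, §2.1]. Thus $\mathbf h\operatorname{Star}\simeq\mathbf{DQ}$.

Sections 3–5 give a chain of local equivalences
$$\operatorname{Dir}\leftarrow\operatorname{Del}(\mathfrak t)\to\operatorname{Del}(\mathfrak t^f)\leftarrow\operatorname{Del}(\mathfrak e)\to\operatorname{Del}(\mathfrak d^f)\leftarrow\operatorname{Del}(\mathfrak d)\to\operatorname{Star}.\tag{12}$$
Hence $\mathbf h\operatorname{Dir}\simeq\mathbf{DQ}$.

Define a functor $\mathbf D\to\mathbf h\operatorname{Dir}$ by
$$g_{ij}=(\alpha_{ij},1),\qquad h_i=(a_i,\psi),\qquad b_{ij}=u_{ij},\qquad\text{where }\Phi=\psi\varphi_* .$$
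Equations (4) and (5) then become (1) and (2). Let $Q$ be the composite $\mathbf D\to\mathbf h\operatorname{Dir}\simeq\mathbf{DQ}$. In studying the first functor we may transport along $\varphi$, and so assume $\varphi=\mathrm{id}$.

Define $\lambda:N_\Lambda\to\Lambda\cap V$ by $\lambda(\exp(X,\theta,f))=(X,\theta)$. Its fibres are the cosets of $\mathcal C^\times$. The subgroups $N^m=\lambda^{-1}(\hbar^mV)$ have intersection $\mathcal C^\times$. The induced maps
$$q:N^m\to\hbar^mV/\hbar^{m+1}V$$
are homomorphisms, and $q({}^gn)=q(n)$. Let $(\chi_l)$ be a partition of unity subordinate to the good cover in use.

**Essential surjectivity.** Take an object $(\Lambda_i,g_{ij},c_{ijk})$ with all $c_{ijk}\in N^m$. This always holds for $m=0$. Put
$$\eta_{ij}=\sum_l\chi_l\,\lambda(c_{ijl})\in\Lambda_i\cap\hbar^mV .$$
Apply $q$ to the second equation in (4), multiply by $\chi_l$ and sum over $l$. This gives
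$$q(c_{ijk})\equiv\eta_{ij}+\eta_{jk}-\eta_{ik}.$$
By (5), the 1-arrow $h_i=1$, $b_{ij}=\exp(\eta_{ij},0)$ has a target with $c'_{ijk}\in N^{m+1}$. The infinite composite of these arrows converges on the same cover. So we may assume $c_{ijk}\in\mathcal C^\times$.

The $\mathcal D$-components $\psi_{ij}=e^{\mathcal L_{X_{ij}}}$ of $g_{ij}$ now form a 1-cocycle. If $X_{ij}=O(\hbar^m)$, put $Y_i=\sum_l\chi_lX_{il}$. The arrow $h_i=(0,e^{-\mathcal L_{Y_i}})$, $b_{ij}=1$ makes $X_{ij}=O(\hbar^{m+1})$. In the limit $\psi_{ij}=1$, and the object is a Dirac gerbe.

**Fullness.** Let $(h,b)$ be a 1-arrow between two Dirac gerbes, with $b_{ij}\in N^m$. By (5), $q(b_{ij})+q(b_{jk})=q(b_{ik})$. The 2-arrow
$$n_i=\exp\Big(-\sum_l\chi_l\lambda(b_{il}),\ 0\Big)$$
therefore moves $b_{ij}$ into $N^{m+1}$, by (6). In the limit $b_{ij}\in\mathcal C^\times$. The first equation in (5) then says that the $\mathcal D$-components of the $h_i$ agree on overlaps. So $(h,b)$ comes from $\mathbf D$.

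**Kernel.** By (6), an automorphism $(h,u)$ in $\mathbf D$ becomes the identity exactly when, on some refinement,
$$h_i=\delta(n_i),\qquad u_{ij}=n_i({}^{g_{ij}}n_j)^{-1}.$$
Write $n_i=v_i\exp(X_i,\theta_i,0)$ with $v_i\in\mathcal C^\times$. The factors $v_i$ do not change the morphism in $\mathbf D$, so we drop them. We have
$${}^{g_{ij}}n_j=\exp\big(X_j,\ \theta_j+\iota_{X_j}d\alpha_{ij},\ -\iota_{X_j}\alpha_{ij}\big).$$
Thus $n_i({}^{g_{ij}}n_j)^{-1}$ lies in $\mathcal C^\times$ exactly when the $X_i$ form a global field $X$ and $\theta_i-\theta_j=\iota_Xd\alpha_{ij}$. In that case (10) gives
$$u_{ij}=\exp(S_X\iota_X\alpha_{ij}),\qquad h_i=(-S_X\theta_i,\ e^{\mathcal L_X}).$$
This is (3). Conversely, the same computation shows that each triple (3) is an automorphism and becomes the identity.

**Remaining assertions.** Every term of (12) contains the constants $R/\mathbb Z(1)=R^\times$ as a central subgroup of $\ker\delta$, fixed by all arrows. All maps in (12) preserve it, so they commute with multiplying $c_{ijk}$ by a constant cocycle.

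In the smooth case, Proposition 1(3) shows that (12) takes the global object $\pi$ to $A_\pi$. It does so through global gauge transformations, which are trivial modulo $\hbar$. We use these to identify $Q(1,0,\pi)$ with $A_\pi$.

Finally, every term of (12) maps compatibly to the crossed groupoid with one object, one arrow and group $C^\infty(U)^\times$. For $\operatorname{Del}(\mathfrak g)$, exponentiate the class of $a\bmod\hbar$ in $H^{-1}(\mathfrak g)=C^\infty(U)$. For $\operatorname{Dir}$, take $e^{f}\bmod\hbar$. For $\operatorname{Star}$, reduce modulo $\hbar$. This proves the assertion on reductions. ∎

## 7. Proof of Theorem A

A morphism $(1,0,\pi)\to(1,0,\pi')$ in $\mathbf D$ is a gauge equivalence: $L$ has frames with $e_i=u_{ij}e_j$, and $\nabla e_i=a_ie_i$. Formula (3) becomes the definition of $I_\pi$. So Theorem A follows from Theorem B and the next lemma, which is a version of [BDW, §3.1].

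**Lemma 5.** *For smooth star-product algebras $A$ and $A'$, arrows $A\to A'$ in $\mathbf h\operatorname{Star}$ correspond bijectively to isomorphism classes of invertible $(A',A)$-bimodules. Composition corresponds to tensor product.*

*Proof.* Let $P$ be an invertible bimodule. Then $P/\hbar P$ is an invertible bimodule between algebras of smooth functions. So it is the module of sections of a line bundle, twisted by a unique diffeomorphism [BW2, §2.3]. After transport, assume this diffeomorphism is the identity.

As a left module, $P\cong A'^{\,n}p$ for an idempotent matrix $p$. Thus $P$ is the module of global sections of a sheaf $\mathcal P$. Left-linear maps between such modules are given by matrices. Hence the right $A$-action and all bimodule isomorphisms act on the sheaves. By completeness, local frames of $P/\hbar P$ lift to frames $e_i$ of $\mathcal P$. Define $(h,b)$ by
$$e_if=h_i(f)e_i,\qquad e_i=b_{ij}e_j .$$
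By Lemma 4, the $h_i$ are local equivalences of star products. They satisfy (5), and changes of frames are exactly the 2-arrows (6).

Conversely, these formulas turn any $(h,b)$ into an invertible sheaf of bimodules $\mathcal P$. The frames $e_i'\otimes e_i$ show that composition corresponds to the tensor product of sheaves.

Lift finitely many generating sections of $\mathcal P/\hbar$ by a partition of unity. This gives a surjection onto $\mathcal P$ from a finite free left module. If $\sigma_i$ are local splittings, then $s\mapsto\sum_i\sigma_i(s\chi_i)$ is a global left-linear splitting. So $\mathcal P$ is a summand of a finite free module, and taking global sections commutes with tensor products. Hence $\Gamma(\mathcal P)$ is invertible, and the two constructions are mutually inverse. ∎

## 8. Consequences

In this section $M$ is smooth.

### 8.1. The classification for an arbitrary gerbe

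Fix a gerbe with connection $(c,\alpha,B_i)$. Thus $B_i-B_j=d\alpha_{ij}$, and the curvature is $H=dB_i$. A bivector $\sigma=O(\hbar)$ is *$H$-twisted Poisson* if every $e^{B_i}\sigma$ is Poisson [SW]. Put $\mathcal A_\sigma=Q(c,\alpha,e^{B_i}\sigma)$.

**Corollary 6.** *Every DQ-algebroid whose classical limit is equivalent to $c\bmod\hbar$ is equivalent to some $\mathcal A_\sigma$. Moreover, $\mathcal A_\sigma\simeq\mathcal A_{\sigma'}$ over $\mathrm{id}_M$ if and only if*
$$\sigma'=e^{F+S_X\iota_XH}\,e^{\mathcal L_X}\sigma$$
*for some $X\in\hbar\mathfrak X(M)$ and some closed $F\in\Omega^2(M)$ with periods in $\mathbb Z(1)$.*

The classification of [BDW] is the case of the trivial gerbe.

*Proof.* By Theorem B, the algebroid comes from a Dirac gerbe whose cocycle is cohomologous to $c$ modulo $\hbar$. Since $H^2(M,1+\hbar\mathcal C)=0$ and $H^1(M,\Omega^1)=0$, that Dirac gerbe is isomorphic to one of the form $(c,\alpha,\pi_i)$. The bivectors $e^{-B_i}\pi_i$ glue to $\sigma$.

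Now take $\Phi=e^{\mathcal L_X}$ and $(c',\alpha')=(c,\alpha)$. By Cartan's formula, the first two equations in (2) have the solution
$$a_i=-S_X\iota_XB_i,\qquad u_{ij}=\exp(S_X\iota_X\alpha_{ij}).$$
The other solutions differ from it by line bundles with connection. Their curvatures are exactly the forms $F$ in the statement. The last equation in (2) reads $\sigma'=e^{B}\Phi\sigma$, where
$$B=F-S_Xd\iota_XB_i+\Phi B_i-B_i=F+S_X\iota_XH.$$
Theorem B completes the proof. ∎

### 8.2. Non-integral B-fields

Let $B\in\Omega^2(M)$ be closed. Write $B=da_i$ and $a_i-a_j=df_{ij}$. Let $\exp[B]\in H^2(M,R^\times)$ be the class of $\exp(f_{ij}+f_{jk}-f_{ik})$.

**Corollary 7.** *As algebroids, $A_{e^B\pi}\simeq\exp[B]\cdot A_\pi$ for every closed $B$. Two formal Poisson structures $\pi,\pi'$ on $M$ are Morita equivalent in the sense of [BOW], with complex coefficients, if and only if $A_\pi$ and $z\cdot A_{\pi'}$ are isomorphic in $\mathbf{DQ}$ for some $z\in H^2(M,R^\times)$.*

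*Proof.* The triple $(1,a_i,e^{f_{ij}})$ is a morphism $(1,0,\pi)\to(\exp[B]^{-1},0,e^B\pi)$. Conversely, for any morphism $(1,0,\pi)\to(z,0,\pi')$, equations (2) show that the $da_i$ glue to a closed form $B$ with $\pi'=e^B\Phi\pi$. Apply Theorem B and the theorem of [BOW] stated in §1.1. ∎

### 8.3. Two examples of the group law

**Symplectic structures.** Let $\pi=\omega^{-1}$, where $\omega\in\hbar^{-1}\Omega^2(M)$ has nondegenerate leading term. Then $e^B\pi=(\omega+B)^{-1}$, and $\pi^\sharp:\Omega^1\to\hbar\mathfrak X$ is bijective. So each coset of $I_\pi$ has a unique representative with $\Phi=\varphi_*$. As a group,
$$\operatorname{Pic}(A_\pi)\cong\{(\varphi,[L,\nabla]):F_\nabla=\omega-\varphi_*\omega\}.$$

**Line bundles whose quantizations never commute.** Let $\Sigma=(0,\infty)^2\setminus\{(1,1)\}$, with coordinates $s,t$ and angle $\vartheta$ around the puncture. On $M=\Sigma\times\mathbb R^4/\mathbb Z^4$, let $\pi$ be the fibrewise inverse of
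$$\omega=\hbar^{-1}(s\,dx_1\wedge dx_2+t\,dx_3\wedge dx_4).$$
Let $L_1$ and $L_2$ be line bundles with curvatures $2\pi\mathrm i\,dx_1\wedge dx_2$ and $\mathrm i\,d\vartheta\wedge dx_1$.

**Proposition 8.** *Both $L_1$ and $L_2$ deform to invertible $(A_\pi,A_\pi)$-bimodules. For every choice of such deformations $P_1,P_2$,*
$$P_1\otimes P_2\not\cong P_2\otimes P_1 .$$
*In particular, $\operatorname{Pic}(A_\pi)\to\operatorname{Pic}(C^\infty(M))$ does not split over its image.*

*Proof.* The bivector $e^B\pi$ is the fibrewise inverse of $\omega+B|_{\rm fibres}$, so its Casimirs are $\mathcal C(\Sigma)$. Let $(\Phi,[L,\nabla])\in\Gamma_\pi$ with $\Phi\equiv1$ modulo $\hbar$. Then $\Phi$ preserves $\mathcal C(\Sigma)$ and induces some $\psi\in\mathcal D(\Sigma)$. The logarithm of $\Phi(\psi\times1)^{-1}$ is vertical, so it has the form $\pi^\sharp\theta$. Modulo $I_\pi$ we may therefore assume $\Phi=\psi\times1$. Membership in $\Gamma_\pi$ then means
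$$F_\nabla|_{\rm fibres}=\omega-\psi\omega .$$

Integrate this equation over the coordinate 2-tori in the fibres. For a lift of $L_1$ it forces $\psi=\psi_1:=\exp(-2\pi\mathrm i\hbar\,\partial_s)$. For a lift of $L_2$ it forces $\psi=1$, and then $\nabla$ is fibrewise flat. Connections with the given curvatures satisfy the equation, so both lifts exist.

For any lift of $L_2$, let $u\in\mathcal C(\Sigma)^\times$ be its holonomy along the $x_1$-circle. Its reduction $u_0$ has winding number $\pm1$ around the puncture, because $L_2$ has degree $\pm1$ on the $(\vartheta,x_1)$-torus.

The commutator of the two lifts has $\Phi=1$ and holonomy $\psi_1(u)/u$. An inner element with $\Phi=1$ has $\pi^\sharp\theta=0$, so its fibrewise holonomy is trivial. If the bimodules commuted, Theorem A would give $\psi_1(u)=u$, and hence $\partial_su_0=0$. Then $u_0(s,t)=u_0(2,t)$ for $t\ne1$, and by continuity on all of $\Sigma$. Such a function has winding number zero, a contradiction. ∎
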